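\documentclass[twoside,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cone}{cone}
\newcommand{\HH}{H\!H}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Higher multiplications in Tate cohomology]{Higher multiplications in Tate cohomology\\ and the depth of group cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides $|G|$. Benson, Krause and Schwede defined a class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$ which obstructs the realisability of modules over Tate cohomology, and Langer determined the abelian $p$-groups for which it vanishes. We compare the $A_\infty$-structures on Tate cohomology and on ordinary cohomology for arbitrary $G$. If $H^*(G)$ has depth $d$ and $n\le d$, then $m_3,\dots,m_n$ can be made zero on one of these rings if and only if they can on the other. For $n=d+1$ there is exactly one further obstruction.

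This yields a necessary and sufficient condition for $\gamma_G=0$ whenever the depth is at least $2$, the $p$-rank is at most $2$, or $G$ is a $2$-group. For all groups with abelian Sylow $p$-subgroups we find the first multiplication which cannot be removed. In particular, such a group has $\gamma_G=0$ exactly when its Sylow subgroup is not of rank $2$ and has no direct factor of order $3$.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p$, and let $G$ be a finite group of order divisible by $p$. A graded module over the Tate cohomology ring $\hat H^*(G)=\hat H^*(G,k)$ is \emph{realisable} if it has the form $\hat H^*(G,M)$ for a $kG$-module $M$. D.~Benson, H.~Krause and S.~Schwede showed that, up to direct summands, realisability is controlled by a single class.

\begin{theorem}\label{bks} \cite{BKS}
The secondary multiplication $m_3$ of $\hat H^*(G)$ defines a class $\gamma_G\in\HH^{3,-1}\hat H^*(G)$. A graded module $X$ is a direct summand of a realisable module precisely when $\gamma_G$ maps to zero in $\Ext^{3,-1}_{\hat H^*(G)}(X,X)$.
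\end{theorem}

For an abelian $p$-group, M.~Langer \cite[Theorem~3.1]{La08} proved that $\gamma_G=0$ if and only if the rank is not $2$ and there is no direct factor $\ZZ/3$, and that otherwise some module detects $\gamma_G$. He also showed $\gamma_G\ne0$ for generalised quaternion groups \cite{La08,La14}. Ordinary cohomology carries an analogous class $\mu_G\in\HH^{3,-1}H^*(G)$. B.~Huber \cite{Hu} proved that $\gamma_G=0$ implies $\mu_G=0$, that the converse holds in $p$-rank one, and that it fails in general.

We consider arbitrary finite groups and all higher multiplications. Let $A_G$ and $\hat A_G$ be the dg algebras computing $H^*(G)$ and $\hat H^*(G)$. For $n\ge3$, a dg algebra is \emph{$A_n$-formal} if it has a minimal model with $m_3=\dots=m_n=0$. So $\mu_G=0$ and $\gamma_G=0$ say that $A_G$ and $\hat A_G$, respectively, are $A_3$-formal.

Write $d$ for the depth of $H^*(G)$, and write $r$ and $s$ for the largest and the smallest rank of a maximal elementary abelian $p$-subgroup. Then $1\le d\le s\le r$. The local cohomology spectral sequence of J.~Greenlees \cite{Gr} has an edge homomorphism
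\[ \theta_G:H_*(G,k)\longrightarrow H^d_\fm\bigl(H^*(G)\bigr), \]
which we recall in \S\,\ref{ss}. Our main result is this.

\begin{theorem}\label{main}
Let $G$ be any finite group of order divisible by $p$, and let $n\ge3$.
\begin{itemize}
\item[(a)] If $\hat A_G$ is $A_n$-formal, then so is $A_G$, and either $r=1$ or $n\le s$.
\item[(b)] If $A_G$ is $A_n$-formal, and if $r=1$ or $n\le d$, then $\hat A_G$ is $A_n$-formal.
\item[(c)] If $n=d+1$, then $\hat A_G$ is $A_n$-formal if and only if $A_G$ is $A_n$-formal and $\theta_G=0$.
\end{itemize}
\end{theorem}

For instance, if $H^*(G)$ is Cohen--Macaulay and $r\ge2$, then $\hat A_G$ is $A_n$-formal exactly when $A_G$ is $A_n$-formal and $n\le r$. For the class $\gamma_G$ we obtain the following criterion.

\begin{theorem}\label{gamma}
Assume that $d\ge2$, or that $s\le2$, or that $p=2$ and $G$ has a normal Klein four-subgroup. (Every $2$-group satisfies this assumption.) Then $\gamma_G=0$ if and only if $\mu_G=0$ and one of the following holds:
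\[ r=1;\qquad d\ge3;\qquad d=2\text{ and }\theta_G=0. \]
If $\mu_G=0$ and none of the three holds, then the quotient of $\hat H^*(G)$ by its $\fm$-torsion is not a direct summand of a realisable module.
\end{theorem}

In particular, $\gamma_G\ne0$ for every group of $p$-rank two. We also get a rule for arbitrary direct products (Corollary~\ref{products}); the absence of an evident one is noted in \cite[\S\,3]{La08}. For abelian Sylow subgroups the answer is completely explicit. Langer's theorem is the case $G=S$, $n=3$ of the next result.

\begin{theorem}\label{abelian}
Let $G$ have the abelian Sylow $p$-subgroup $S\cong\prod_{i=1}^r\ZZ/q_i$, where all $q_i>1$. Let $q$ be the least $q_i$ greater than $2$, with $q=\infty$ if there is none. Then for $n\ge3$:
\begin{itemize}
\item[(a)] $A_G$ is $A_n$-formal if and only if $n<q$.
\item[(b)] $\hat A_G$ is $A_n$-formal if and only if $n<q$ and either $r=1$ or $n\le r$.
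\item[(c)] $\gamma_G=0$ if and only if $r\ne2$ and $q\ne3$. In all other cases some $\hat H^*(G)$-module is not a direct summand of a realisable one.
\end{itemize}
\end{theorem}

Some cases remain open. We cannot decide whether $\gamma_G=0$ for a group with $\mu_G=0$, $d=1$ and $s\ge3$, and we do not know whether such a group exists. More generally, the range $d+1<n\le s$ is not settled when $d=1$ or $\theta_G=0$.

Our method owes two ideas to A.~Polishchuk \cite{Po}, who studied $A_\infty$-structures on $\bigoplus_iH^*(X,L^i)$ for projective varieties without intermediate cohomology. He splits the Hochschild complex of a trivial extension by weight and estimates it with bar complexes, and he detects the first non-trivial operation by a Koszul complex. For $X=\mathbb P^{r-1}$ his algebra is a regraded form of $\hat H^*((\ZZ/2)^r)$, and that operation is $m_{r+1}$. In our setting the ring need not be Cohen--Macaulay, and it carries higher multiplications of its own. That $\hat H^*(G)$ is a trivial extension when $d\ge2$ is due to D.~Benson and J.~Carlson \cite{BC92}.

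The rest of this section fixes the background. Section~\ref{sobstr} produces the obstructions, and Section~\ref{sdepth} shows that there are no others in the stated range when $d\ge2$. Section~\ref{sone} deals with depth one and completes the proofs of Theorems~\ref{main} and~\ref{gamma}. Theorem~\ref{abelian} is proved in Section~\ref{sabel}.

\subsection{Notations and conventions}\label{notation}
Modules are right modules, gradings are cohomological, and $\otimes$ is taken over $k$. For a graded vector space $V$ we put $V[1]^n=V^{n+1}$ and write $V^\vee$ for the graded dual. $\Hom$ and $\Ext$ comprise maps of all degrees. Signs which play no role are written $\pm$. We usually omit the index $G$, and we abbreviate
\[ R=H^*(G),\qquad \fm=R^{>0},\qquad \Lambda=\hat H^*(G),\qquad I=\Lambda/R. \]
Thus $I^{-n-1}=H_n(G,k)$. By Tate duality, taking the component $\langle a,b\rangle$ of $ab$ in $\Lambda^{-1}\cong k$ is a perfect pairing, and $I\cong R^\vee[1]$. An $R$-module is \emph{torsion} if each element is killed by a power of $\fm$. The module $I$ is torsion. We use the following facts.
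\begin{itemize}
\item[(F1)] The numbers $\dim R/\fp$, for minimal primes $\fp$, are the ranks of the maximal elementary abelian $p$-subgroups \cite{Qu}. The depth $d$ is at least the rank of the centre of a Sylow $p$-subgroup \cite{Du}.
\item[(F2)] If $T$ is torsion, then $\Ext^i_R(T,R)=0$ for $i<d$, and
\[ \Ext^d_R(T,R)\cong\Hom_R(T,H^d_\fm(R)). \]
To evaluate a class on $c\in T$, choose a homogeneous system of parameters $x$ of even degrees which kills $c$. Pull the class back along the map from the Koszul complex of $x$ to $T$ with $1\mapsto c$, and apply $H^d(x;R)\to H^d_\fm(R)$.
\item[(F3)] The $R$-module $H^j_\fm(R)^\vee$ is finitely generated of dimension at most $j$. A minimal prime $\fp$ lies in its support if and only if $j=\dim R/\fp$.
\end{itemize}
The last two are standard properties of local cohomology; see \cite[Chapter~3]{BH}. Note also that $s=1$ forces $r=1$, because every maximal elementary abelian subgroup of a $p$-group contains all central elements of order $p$.

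\subsection{Tate cohomology}\label{tate}
Let $\hat P$ be a complete resolution of $k$ by finitely generated projective $kG$-modules, indexed so that the subcomplex $Q=\hat P^{\ge0}$ is an injective resolution of $k$. Put
\[ \hat A=\End_{kG}(\hat P),\qquad A=\End_{kG}(Q). \]
The latter is quasi-isomorphic to the cochain algebra $C^*(G,k)$.

Let $A'\subset\hat A$ consist of the maps which preserve $Q$. The restriction maps $A'\to A$ and $\hat A\to\Hom_{kG}(Q,\hat P)$ are surjective, with the acyclic kernel $\Hom_{kG}(\hat P/Q,\hat P)$. Hence the inclusion $R\subset\Lambda$ is induced by dg algebra maps $A\xleftarrow{\simeq}A'\subset\hat A$ (compare \cite{Hu}), and the $A$-module $\Hom_{kG}(Q,\hat P)$ corresponds to the $A'$-module $\hat A$.

\subsection{Minimal models}\label{models}
A \emph{minimal model} of a dg algebra $B$ is an $A_\infty$-structure $m=(m_2,m_3,\dots)$ on $H^*B$, with $m_1=0$ and $|m_j|=2-j$, which admits an $A_\infty$-morphism to $B$ inducing the identity. All $A_\infty$-algebras, modules and morphisms are strictly unital. Hochschild cochains are normalised, that is, they vanish when an argument is $1$. Our references are \cite{LH} and \cite[Chapter~I]{Se}.

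An \emph{isotopy} is a family $f$ consisting of $f_1=\mathrm{id}$ and cochains $f_j$ of arity $j$ and degree $1-j$. Given $m$, there is a unique structure $f_*m$ such that $f$ is a morphism from $m$ to $f_*m$. The operation $(f_*m)_j$ depends only on $m_2,\dots,m_j$ and $f_2,\dots,f_{j-1}$. The minimal models of $B$ form one orbit under the group of isotopies.

If $m_3=\dots=m_{j-1}=0$, then $m_j$ is a Hochschild cocycle. If moreover $m_j=\delta g$, then the isotopy whose only higher component is $f_{j-1}=\pm g$ makes $m_3,\dots,m_j$ zero. We call this \emph{removing $m_j$ by $g$}.

\begin{proposition}\label{restrict}
Every minimal model of $\hat A$ restricts to a minimal model of $A$ on $R\subset\Lambda$, and every minimal model of $A$ arises in this way.
\end{proposition}
\begin{proof}
A normalised cochain of arity $j$ and degree $2-j$ or $1-j$ maps $R^{\otimes j}$ into $R$, since it vanishes there unless all arguments have positive degree. So a minimal model $m$ of $\hat A$ restricts to $R$.

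Let $m'$ be a minimal model of $A$. By \S\,\ref{tate} there is a morphism $(R,m')\to(\Lambda,m)$ whose linear part is the inclusion. It takes values in $R$ by the same degree count, so it is an isotopy $f$ with $f_*m'=m|_R$. Finally, extend $f^{-1}$ by zero to tuples with an argument of negative degree. The resulting isotopy of $\Lambda$ carries $m$ to a minimal model which restricts to $m'$.
\end{proof}

\section{Obstructions from local cohomology}\label{sobstr}
In this section we prove the negative half of our results.

\begin{theorem}\label{upper}
Let $r\ge2$.
\begin{itemize}
\item[(i)] If $\hat A$ is $A_n$-formal, then $n\le s$. If in addition $d\ge2$ and $\theta\ne0$, then $n\le d$.
\item[(ii)] If $s=2$, or if $d=2$ and $\theta\ne0$, then $\Lambda/H^0_\fm(\Lambda)$ is not a direct summand of a realisable module.
\end{itemize}
\end{theorem}

\subsection{The spectral sequence}\label{ss}
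We recall the construction of \cite{Gr} in a convenient form. Fix a homogeneous system of parameters $x_1,\dots,x_r$ of $R$ of even degrees, represented by chain maps $\bar x_i:Q[-|x_i|]\to Q$. Put
\[ K_N=\cone(\bar x_1^N)\otimes\dots\otimes\cone(\bar x_r^N). \]
There are the usual maps $K_{N+1}\to K_N$. For a complex $X$ of injective $kG$-modules let
\[ C(X)=\varinjlim_N\Hom_{kG}(K_N,X). \]
The complex $K_N$ is built from shifted copies of $Q^{\otimes r}\simeq Q$, one for each subset $\sigma\subset\{1,\dots,r\}$. The size of $\sigma$ defines a finite decreasing filtration $F^\bullet$ of $C(X)$, and the $E_1$-term is the stable Koszul complex. So we have a spectral sequence, natural in $X$,
\[ E_2^j(X)=H^j_\fm\bigl(H^*\Hom_{kG}(Q,X)\bigr)\Longrightarrow H^*C(X),\qquad \partial_i:E_i^j\to E_i^{j+i}. \]
For $X=\hat P$ it is $R$-linear, because $\hat A$ acts on $C(\hat P)$ by composition.

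Since the $x_i^N$ are parameters, $K_N$ is homotopy equivalent to a bounded complex of projective modules \cite{BC94}. Hence $C(\hat P)$ is acyclic. Since $I$ is torsion, $H^*C(\hat P/Q)=I$. The exact sequence
\[ 0\to C(Q)\to C(\hat P)\to C(\hat P/Q)\to0 \]
therefore gives $I\cong H^{*+1}C(Q)$, and $E(Q)$ is the Greenlees spectral sequence. Its columns $j<d$ vanish. The edge homomorphism is
\[ \theta:I\cong H^{*+1}C(Q)\twoheadrightarrow E^d_\infty(Q)\subset H^d_\fm(R). \]
We also have $H^j_\fm(\Lambda)=H^j_\fm(R)$ for $j\ge2$, and an exact sequence
\begin{equation}\label{les}
0\to H^0_\fm(\Lambda)\to I\to H^1_\fm(R)\to H^1_\fm(\Lambda)\to0.
\end{equation}

\begin{proposition}\label{edge}
\begin{itemize}
\item[(i)] If $d=1$, then $\theta$ is, up to sign, the middle map of \eqref{les}. If $d\ge2$, then $\theta=\pm\partial_d:E^0_d(\hat P)\to E^d_d(\hat P)$.
\item[(ii)] If $r\ge2$, then $\partial_s$ is non-zero on $E^0_s(\hat P)$.
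\end{itemize}
\end{proposition}
\begin{proof}
Ad (i): Represent $c\in I$ by a cocycle of $C(\hat P/Q)$ and lift it to $\tilde c\in C(\hat P)$. The boundary of $\tilde c$ is a cocycle of $C(Q)$. After changing $\tilde c$ by an element of $C(Q)$, this cocycle lies in $F^d$, and its leading term represents $\theta(c)$. The leading term of $\tilde c$ is a lift of $c$ to $E_1^0(\hat P)=\Lambda$.

For $d=1$ this is the definition of the connecting map in \eqref{les}. For $d\ge2$ we have $E^0_2(\hat P)\cong I$ and $E_2^j(\hat P)=0$ for $0<j<d$, and it is the definition of $\partial_d$.

Ad (ii): Choose a minimal prime $\fp$ with $\dim R/\fp=s$, and recall that $s\ge2$. Dualise $E(\hat P)$ and localise at $\fp$. By (F3) and \eqref{les}, the column $s$ stays non-zero, while all columns other than $0$ and $s$ become zero. As the abutment vanishes, the differential between these two columns is non-zero.
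\end{proof}

\begin{remark}\label{thetaremark}
Let $d\ge2$. If $d=s$, then $\theta\ne0$ by the proposition. The same is true if $r=d+1$, since then no differential can leave the column $d$.

On the other hand, the dual of $\theta$ maps a module of dimension at most $d$ into a shift of $R$. So $\theta=0$ if $R$ has no associated prime of dimension $d$. This happens, with $d=2$, for the counterexample of order $128$ to Carlson's depth conjecture found in \cite{DDSWY}.
\end{remark}

\subsection{Differentials and higher multiplications}
Write $\kappa$ for the matrix of the Koszul differential of $x_1^N,\dots,x_r^N$, with rows and columns indexed by the subsets $\sigma$.

\begin{proposition}\label{differential}
Let $n\ge2$, and let $m$ be a minimal model of $\hat A$ with $m_j=0$ for $3\le j\le n$. Let $c\in H^0_\fm(\Lambda)=E_2^0(\hat P)$. Then $\partial_jc=0$ for $2\le j<n$. For large $N$, the class $\partial_nc$ is represented by the Koszul cocycle $\pm m_{n+1}(c,\kappa,\dots,\kappa)$.
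\end{proposition}
\begin{proof}
Up to filtered homotopy equivalence, $K_N$ is a twisted complex over $A$. Transport it to the minimal model $(R,m|_R)$, as in \cite[\S\,3]{Se}. It becomes a matrix $\Delta=(\Delta_{\tau,\sigma})$ with entries in $R$, supported on the pairs $\tau\subsetneq\sigma$. The entries with $|\sigma\setminus\tau|=1$ form $\kappa$, and in general
\[ |\Delta_{\tau,\sigma}|=1+\sum_{i\in\sigma\setminus\tau}(N|x_i|-1)\ge N. \]
The complex $\Hom_{kG}(K_N,\hat P)$ is filtered quasi-isomorphic to the space of row vectors $v=(v_\sigma)$ with entries in $\Lambda$, with differential
\[ Dv=\sum_{i\ge1}\pm m_{i+1}(v,\Delta,\dots,\Delta). \]
Each argument $\Delta$ raises the filtration by at least one.

Take $N$ so large that $c\,R^{\ge N}=0$, and regard $c$ as a vector supported at $\sigma=\emptyset$. The term $i=1$ of $Dc$ vanishes by the choice of $N$, and the terms $2\le i<n$ vanish by assumption. Hence $Dc\equiv\pm m_{n+1}(c,\kappa,\dots,\kappa)$ modulo $F^{n+1}$.
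\end{proof}

\subsection{Proof of Theorem~\ref{upper}}
Part (i) follows from Propositions~\ref{edge} and~\ref{differential}.

In the situation of (ii), Proposition~\ref{edge} shows that $\partial_2$ is non-zero on $E^0_2(\hat P)$. Suppose that $Y=\Lambda/H^0_\fm(\Lambda)$ is a direct summand of $\hat H^*(G,M)$, and let $\hat P_M$ be a complete resolution of $M$. The image of $1$ is represented by a chain map $\hat P\to\hat P_M$, which induces the composite
\[ \Lambda\to Y\subset\hat H^*(G,M). \]
This composite is zero on $H^0_\fm$. It is injective on $H^2_\fm$, because the first map has torsion kernel and the second is split. By naturality $\partial_2$ vanishes on $E^0_2(\hat P)$, a contradiction.\qed

\section{The case of depth at least two}\label{sdepth}
We now turn to the positive half.

\begin{theorem}\label{lower}
Let $d\ge2$, and let $A$ be $A_n$-formal. If $n\le d$, or if $n=d+1$ and $\theta=0$, then $\hat A$ is $A_n$-formal.
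\end{theorem}

The proof has two parts. Tate duality disposes of the components of $m_j$ that do not lower the number of elements of negative degree. The depth assumption disposes of the others.

\subsection{Tate duality for minimal models}
Let $m$ be a minimal model of $\hat A$. By Proposition~\ref{restrict}, $I=\Lambda/R$ is an $A_\infty$-bimodule over $(R,m|_R)$. So is $R^\vee$, whose operation with $j$ arguments is a transpose of $m_j|_R$.

\begin{proposition}\label{duality}
There is an isomorphism $I\to R^\vee[1]$ of $A_\infty$-bimodules over $(R,m|_R)$.
\end{proposition}
\begin{proof}
We first show that $\hat A\simeq\hat A^\vee[1]$ as dg bimodules over $\hat A$. Consider the dg ideals
\[ J_+=\bigcup_i\Hom_{kG}(\hat P,\hat P^{\ge i}),\qquad J_-=\bigcup_i\Hom_{kG}(\hat P/\hat P^{\ge i},\hat P). \]
Both are acyclic, because $\hat P$ is acyclic, $\hat P^{\ge i}$ is a bounded below complex of injectives, and $\hat P/\hat P^{\ge i}$ is a bounded above complex of projectives. Their sum is $\hat A$. Their intersection $J$ consists of the maps with finitely many non-zero components. The exact sequence $0\to J\to J_+\oplus J_-\to\hat A\to0$ gives $J\simeq\hat A[-1]$.

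For a finitely generated projective $kG$-module $U$, let $t:\End_{kG}(U)\to k$ be the Hattori--Stallings trace followed by the coefficient of the identity element of $G$. Then $t(fg)=t(gf)$, and this is a perfect pairing between $\Hom_{kG}(U,U')$ and $\Hom_{kG}(U',U)$. The functional $f\mapsto\sum_i(-1)^it(f^i)$ on $J^0$ vanishes on graded commutators of $\hat A$ with $J$, and so in particular on boundaries. It therefore gives an isomorphism of dg bimodules $\hat A\cong J^\vee$. Thus $\hat A\simeq\hat A^\vee[1]$.

Passing to minimal models, we obtain an isomorphism $\Phi:\Lambda\to\Lambda^\vee[1]$ of $A_\infty$-bimodules over $(\Lambda,m)$. Restrict the outer arguments to $R$. A component of $\Phi$ with $a$ outer arguments has degree $-a$ and is normalised in these arguments. So it takes values of non-negative degree when the middle argument lies in $R$. The non-negative part of $\Lambda^\vee[1]$ is the annihilator of $R$, and the quotient by it is $R^\vee[1]$. Hence $\Phi$ induces a morphism $I\to R^\vee[1]$ with bijective linear part.
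\end{proof}

\subsection{Hochschild cohomology in positive weight}
The following observation goes back to \cite{BC92}.

\begin{proposition}\label{negative}
The following are equivalent, and they hold if $d\ge2$:
\begin{itemize}
\item[(i)] $H^0_\fm(\Lambda)\to I$ is surjective;
\item[(ii)] $\Lambda^{<0}$ is an $R$-submodule of $\Lambda$;
\item[(iii)] $\Lambda^{<0}\cdot\Lambda^{<0}=0$.
\end{itemize}
\end{proposition}
\begin{proof}
Since $R$ has no torsion, (i) and (ii) both say that $H^0_\fm(\Lambda)=\Lambda^{<0}$. The space $\Lambda^{<0}$ is its own orthogonal complement and pairs perfectly with $R$. So (ii) and (iii) are equivalent by the identity $\langle ab,c\rangle=\langle a,bc\rangle$ for $a,b\in\Lambda^{<0}$ and $c\in R$. If $d\ge2$, then (i) follows from \eqref{les}.
\end{proof}

For the rest of this section let $d\ge2$, and identify $I$ with the square zero ideal $\Lambda^{<0}$. Decompose Hochschild cochains of $\Lambda=R\oplus I$ according to which arguments, and whether the value, lie in $R$ or in $I$. The \emph{weight} of such a component is the number of arguments in $I$, diminished by one if the value lies in $I$.

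Weights add when one cochain is substituted into another, and $m_2$ has weight zero. So the cochains of weight $w$ form a complex $C_w$, graded by arity.

\begin{proposition}\label{vanishing}
Let $w\ge1$. Then $H^j(C_w)=0$ for $j\le d$, and also for $j=d+1$ if $w\ge2$. Restriction to the component $I\otimes\fm^{\otimes d}\to R$ induces an injection
\[ H^{d+1}(C_1)\longrightarrow\Ext^d_R(I,R). \]
\end{proposition}
\begin{proof}
There is an exact sequence of complexes $0\to C'\to C_w\to C''\to0$. Here $C'$ consists of the cochains with $w+1$ arguments in $I$ and values in $I$. The quotient $C''$ consists of those with $w$ arguments in $I$ and values in $\Lambda/I=R$. In both complexes, every term of the differential in which two elements of $I$ are multiplied, or in which an element of $I$ acts on the value, is zero. The filtrations below are finite in each arity.

Consider $C'$. In a tuple of arguments, single out the segment $(c_1,b_1,\dots,b_i,c_2)$ between the first two elements $c_1,c_2$ of $I$. Filter by the number $a$ of arguments outside this segment. Only multiplications within the segment preserve $a$. So the associated graded complex is a product of complexes
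\[ \Hom_k\bigl(V\otimes(I\otimes\fm^{\otimes\bullet}\otimes I),\,I\bigr), \]
where $V$ is a graded vector space and the differential comes from the bar complex computing $\Tor^R(I,I)$. By (F2),
\[ \Tor_i^R(I,I)^\vee\cong\Ext^i_R(I,I^\vee)\cong\Ext_R^i(I,R[-1])=0\qquad\text{for $i<d$.} \]
The arity is $a+i+2$, so $H^j(C')=0$ for $j\le d+1$.

Consider $C''$. Single out the final segment $(c,b_1,\dots,b_i)$ which starts at the last element $c$ of $I$. Filter by the number $a\ge w-1$ of preceding arguments. The associated graded complex is a product of complexes
\[ \Hom_k\bigl(V,\Hom_k(I\otimes\fm^{\otimes\bullet},R)\bigr), \]
and the inner complex computes $\Ext_R(I,R)$. By (F2) its cohomology vanishes for $i<d$. The arity is $a+i+1$. So there is no cohomology in arity at most $d$, and in arity $d+1$ only $w=1$, $a=0$, $i=d$ contributes. This contribution is $\Ext^d_R(I,R)$. The long exact sequence now gives the claim.
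\end{proof}

\subsection{Proof of Theorem~\ref{lower}}
By the degree count in Proposition~\ref{restrict}, minimal models and isotopies have no components of weight $-1$. Hence the weight zero part of $f_*m$ depends only on the weight zero parts of $f$ and $m$. The weight zero part of $m$ consists of the algebra structure $m|_R$ and the bimodule structure on $\Lambda/R$.

By Proposition~\ref{restrict} we can choose $m$ with $m_j|_R=0$ for $3\le j\le n$. Then the bimodule $R^\vee[1]$ has no operations of arity $3,\dots,n$ either. Let $\Psi=(\Psi_1,\Psi_2,\dots)$ be the isomorphism of Proposition~\ref{duality}, where $\Psi_j$ collects the components with $j$ arguments. For $j\ge2$, put $f_j=\Psi_1^{-1}\Psi_j$ on tuples with exactly one argument in $I$, and $f_j=0$ on all others.

This defines an isotopy $f$ of weight zero which leaves $m|_R$ unchanged. The bimodule structure which $f_*m$ induces on $I$ is that of $R^\vee[1]$, transported along $\Psi_1$. Replacing $m$ by $f_*m$, we may thus assume:
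\begin{equation}\label{positive}
\text{$m_3,\dots,m_n$ have only components of positive weight.}
\end{equation}

Let $3\le j\le\min(n,d)$, and suppose that $m_3=\dots=m_{j-1}=0$. By Proposition~\ref{vanishing}, $m_j=\delta g$ for a cochain $g$ with only components of positive weight. Removing $m_j$ by $g$ does not change the weight zero part of $m$, so \eqref{positive} persists. By induction we reach $m_j=0$ for $3\le j\le\min(n,d)$. This finishes the proof if $n\le d$.

Let $n=d+1$. Then $m_{d+1}$ is a cocycle of positive weights. Let $\epsilon\in\Ext^d_R(I,R)$ be the class of its component $I\otimes\fm^{\otimes d}\to R$. By Proposition~\ref{vanishing}, $m_{d+1}$ is a coboundary if $\epsilon=0$.

Let $c\in I$ and take $N$ large. Since $c\kappa=0$ and $\kappa^2=0$, the elements $\pm c\otimes\kappa\otimes\dots\otimes\kappa\otimes1$ define a chain map from the Koszul complex to the bar resolution of $I$ which lifts $1\mapsto c$. So the homomorphism $I\to H^d_\fm(R)$ corresponding to $\epsilon$ under (F2) sends $c$ to the class of $\pm m_{d+1}(c,\kappa,\dots,\kappa)$. By Propositions~\ref{differential} and~\ref{edge}, this class is $\pm\theta(c)$. Hence $\theta=0$ implies $\epsilon=0$, and $m_{d+1}$ can be removed.\qed

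\section{The case of depth one}\label{sone}
When $d=1$, the ring $\Lambda$ need not be a trivial extension. The following two results take the place of Theorem~\ref{lower}. For $n=3$, the first is due to Huber \cite{Hu}.

\begin{theorem}\label{one}
\begin{itemize}
\item[(i)] If $r=1$ and $A$ is $A_n$-formal, then $\hat A$ is $A_n$-formal.
\item[(ii)] If $p=2$, $G$ has a normal Klein four-subgroup and $\mu_G=0$, then $d\ge2$.
\end{itemize}
\end{theorem}

\subsection{Periodic cohomology}
We prove (i). If $r=1$, then $\Lambda=R[z^{-1}]$ for an element $z$ of even degree \cite[XII, \S\,11]{CE}. So $\Lambda$ is flat over $R$ and $\Lambda\otimes_R\Lambda=\Lambda$. It follows that the restriction $\HH^*(\Lambda,\Lambda)\to\HH^*(R,\Lambda)$ is an isomorphism. Therefore the complex of cochains of $\Lambda$ which vanish on tuples from $R$ is acyclic.

Choose a minimal model with $m_j|_R=0$ for $3\le j\le n$. If $m_3=\dots=m_{j-1}=0$ and $j\le n$, then $m_j=\delta g$ with $g|_R=0$. Removing $m_j$ by $g$ leaves $m|_R$ unchanged, and we proceed by induction.\qed

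\subsection{Subgroups of index two}
We prove (ii). Let $V$ be the normal four-subgroup. Let $H\le G$ be the preimage of the subgroup of order $3$ in $\operatorname{Aut}(V)\cong\Sigma_3$. Then $V$ is central in a Sylow $2$-subgroup of $H$, so $H^*(H)$ has depth at least $2$ by (F1). If $H=G$, we are done.

Otherwise $H$ has index two. The extension $0\to k\to k[G/H]\to k\to0$ is classified by some $u\in R^1$, so $H^*(H)$ is the cohomology of the cone of $u$. In terms of a minimal model of $A$, this cone is $R\oplus R$ with differential $(a,b)\mapsto(ub,0)$ and multiplication
\[ (a,b)\cdot c=\bigl(ac+m_3(u,b,c),\,bc\bigr). \]
Since we may take $m_3=0$, we get an isomorphism of $R$-modules
\[ H^*(H)\cong R/uR\oplus\Ann(u). \]
The ring $H^*(H)$ is finite over $R$, so $H^0_\fm$ and $H^1_\fm$ vanish on both summands. Consequently the surjection $R\to uR$ and the inclusion $uR\to R$ are both injective on $H^1_\fm$. Thus $u$ acts injectively on the torsion module $H^1_\fm(R)$, which must be zero. Hence $d\ge2$.\qed

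\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Proposition~\ref{restrict} together with Theorem~\ref{upper}. Part (b) is Theorem~\ref{lower} together with Theorem~\ref{one}(i). In (c) we have $d\ge2$, and the claim follows from (a) and Theorems~\ref{upper} and~\ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gamma}]
A $2$-group without a normal four-subgroup is cyclic, dihedral, semidihedral or generalised quaternion \cite[Theorem~5.4.10]{Go}, and so has rank at most $2$. Hence every $2$-group satisfies the assumption.

By Theorem~\ref{main}(a) we may suppose that $\mu_G=0$. If one of the three conditions holds, then $\gamma_G=0$ by Theorem~\ref{main}(b) and~(c). If none holds, then $r\ge2$, and either $d=1$, or $d=2$ and $\theta\ne0$. When $d=1$, the assumption and Theorem~\ref{one}(ii) force $s=2$. In both cases Theorem~\ref{upper}(ii) applies, and $\gamma_G\ne0$ by Theorem~\ref{bks}.
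\end{proof}

\subsection{Direct products}
\begin{corollary}\label{products}
Let $G_1$ and $G_2$ be finite groups of order divisible by $p$. Then $\gamma_{G_1\times G_2}=0$ if and only if $\mu_{G_1}=\mu_{G_2}=0$ and, for at least one $i$, all products of two elements of negative degree in $\hat H^*(G_i)$ vanish.
\end{corollary}
\begin{proof}
Let $G=G_1\times G_2$. We first check that $\mu_G=0$ if and only if $\mu_{G_1}=\mu_{G_2}=0$. Recall from \cite{BKS} that, for a dg algebra $B$, one chooses representatives $f_1$ and homotopies $f_2$ bounding $f_1(ab)-f_1(a)f_1(b)$. Then $m_3(a,b,c)$ is the class of
\[ M(a,b,c)=f_2(a,b)f_1(c)-f_2(a,bc)+f_2(ab,c)-(-1)^{|a|}f_1(a)f_2(b,c). \]
Given such data for $B$ and $B'$, we use on $B\otimes B'$ the representatives $f_1\otimes f_1'$ and the homotopies
\[ f_2(a,b)\otimes f_1'(a'b')+f_1(a)f_1(b)\otimes f_2'(a',b'). \]
Here and below, signs are inserted by the Koszul rule. The resulting cocycle differs from
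\[ M(a,b,c)\otimes f_1'(a'b'c')+f_1(a)f_1(b)f_1(c)\otimes M'(a',b',c') \]
by the boundaries of $f_2(a,b)f_1(c)\otimes f_2'(a'b',c')$ and $f_1(a)f_2(b,c)\otimes f_2'(a',b'c')$. So the secondary multiplication of $B\otimes B'$ is
\[ m_3(a,b,c)\otimes a'b'c'+abc\otimes m_3'(a',b',c'). \]
This is a coboundary if $m_3$ and $m_3'$ are. For the converse, restrict to one factor and apply the augmentation of the other.

Depth is additive, $d=d_1+d_2\ge2$, so Theorem~\ref{gamma} applies to $G$. If $d\ge3$, then the condition on products holds by Proposition~\ref{negative}, and we are done.

Let $d_1=d_2=1$. Choose the parameters for $G$ from the two factors. By the K\"unneth theorem, the Greenlees spectral sequence of $G$ is the tensor product of those of $G_1$ and $G_2$. Hence $\theta_G=0$ if and only if $\theta_{G_i}=0$ for some $i$. By Propositions~\ref{edge}(i) and~\ref{negative}, $\theta_{G_i}=0$ means that the products of elements of negative degree in $\hat H^*(G_i)$ vanish.
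\end{proof}

\section{Groups with abelian Sylow subgroups}\label{sabel}
We keep the notation of Theorem~\ref{abelian}. By (F1) we have $d=s=r$, so the main task is to prove part (a).

Write $N_G(S)=S\rtimes W$, where $p\nmid|W|$. By Swan's theorem \cite{Sw}, restriction gives $H^*(G)\cong H^*(N_G(S))\cong H^*(S)^W$. With $W$ acting by conjugation, we thus have quasi-isomorphisms of dg algebras
\begin{equation}\label{swan}
C^*(G,k)\to C^*(N_G(S),k)\leftarrow C^*(N_G(S),k)^W\to C^*(S,k)^W.
\end{equation}

\subsection{Vanishing of the lower multiplications}
\begin{proposition}\label{sylow}
The algebra $A_S$ is $A_n$-formal for all $n<q$.
\end{proposition}
\begin{proof}
The algebra $kS\cong k[z_1,\dots,z_r]/(z_i^{q_i})$ is $\ZZ^r$-graded, and so is the dual of its bar construction. Hence $A_S$ has a minimal model which preserves the multidegree.

The ring $H^*(S)$ has a basis of monomials $\prod_iu_i^{a_i}y_i^{b_i}$, with $|u_i|=1$ and $|y_i|=2$. Here $a_i\in\{0,1\}$ if $q_i>2$, and $b_i=0$ if $q_i=2$. The $i$-th entry of the multidegree is $a_i+q_ib_i$.

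Take $j<q$ basis monomials and add their exponents. For $q_i>2$ the sum of the $a_i$ is less than $q_i$. So a basis monomial with the same total multidegree must have exactly the summed exponents, and hence the summed cohomological degree. As $m_j$ has degree $2-j$, it vanishes for $3\le j<q$.
\end{proof}

\begin{proposition}\label{invariants}
Let a finite group $W$ of order prime to $p$ act on a dg algebra $B$. If $B$ is $A_n$-formal, then so is $B^W$.
\end{proposition}
\begin{proof}
Homotopy transfer along an equivariant contraction gives an equivariant minimal model $m$ of $B$. Its restriction to $(H^*B)^W$ is a minimal model of $B^W$.

Let $\mathcal G$ be the group of isotopies of $H^*B$ modulo those with $f_2=\dots=f_{n-1}=0$. It acts on tuples $(m_3,\dots,m_n)$, and $W$ acts on it by conjugation. The conditions $f_2=\dots=f_i=0$ define a finite $W$-stable normal series of $\mathcal G$ whose quotients are $k$-vector spaces.

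The set $Y$ of elements of $\mathcal G$ which carry $(m_3,\dots,m_n)$ to zero is non-empty and $W$-stable. It is a torsor under the stabiliser $U$ of zero. The group $U$ inherits a finite $W$-stable normal series whose quotients are abelian and killed by $p$. So the non-abelian cohomology set $H^1(W,U)$ is trivial, and $W$ fixes a point of $Y$. This point lifts to an equivariant isotopy, which we restrict to $(H^*B)^W$.
\end{proof}

\subsection{An odd class}
Suppose that $q<\infty$, and let $C$ be a cyclic direct factor of $S$ of order $q$. Then $H^*(C)=k[u,y]/(u^2)$ with $|u|=1$ and $|y|=2$. The algebra $A_C$ has a minimal model with $m_j=0$ for $j\ne2,q$ and
\begin{equation}\label{cyclic}
m_q(uy^{e_1},\dots,uy^{e_q})=\pm y^{1+e_1+\dots+e_q};
\end{equation}
see \cite{Ma} or \cite{BG}.

\begin{proposition}\label{xi}
There is a class $\xi\in H^*(G)$ of odd degree with $\xi^2=0$ and $\xi|_C\ne0$.
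\end{proposition}
\begin{proof}
Inflate $u$ to $S$ along a projection $\pi:S\to C$. For a complex character $\lambda$ of $S$, let $y_\lambda\in H^2(S)$ be the reduction of its first Chern class. Let $Z\le C$ be the subgroup of order $p$. Then $y_\lambda|_C$ depends only on $\lambda|_Z$, and it is non-zero if and only if $\lambda|_Z\ne1$.

Let $W_0\le W$ be the stabiliser of $Z$. It acts on $Z$ through a character $\chi:W_0\to\mathbb F_p^\times$. For $w\in W_0$ we have $(w^*y_\lambda)|_C=\chi(w)\,y_\lambda|_C$. The endomorphism $\pi w$ of $C$ acts by $\chi(w)$ on $Z$, and hence on the Frattini quotient of $C$. So $(w^*u)|_C=\chi(w)\,u|_C$ as well.

For each $w\notin W_0$, choose a character $\lambda$ which is trivial on $wZ$ and non-trivial on $Z$. Let $h$ be the product of the corresponding $y_\lambda$, multiplied by further factors $y_\lambda$ with $\lambda|_Z\ne1$ until the number of factors is congruent to $-1$ modulo $p-1$. Then $w^*(hu)$ restricts on $C$ to $(hu)|_C$ if $w\in W_0$, and to zero otherwise. Thus
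\[ \xi=\sum_{w\in W}w^*(hu)\in H^*(S)^W=H^*(G) \]
restricts to $|W_0|\,(hu)|_C\ne0$. The summands have square zero and anticommute, so $\xi^2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{abelian}}
Ad (a): For $n<q$, the algebra $A_G$ is $A_n$-formal by \eqref{swan} and Propositions~\ref{sylow} and~\ref{invariants}.

Suppose that $q<\infty$ and that $A_G$ has a minimal model $m'$ with $m'_3=\dots=m'_q=0$. Restriction of cochains yields a morphism $g:(R,m')\to(H^*(C),m)$, where $m$ is as in \eqref{cyclic} and $g_1$ is restriction of classes. Evaluate the morphism equation of arity $q$ on $(\xi,\dots,\xi)$. All terms containing $m'$ vanish, since $\xi^2=0$. What remains is
\[ 0=\pm m_q(\xi|_C,\dots,\xi|_C)+\sum_{0<i<q}\pm g_i(\xi,\dots,\xi)\,g_{q-i}(\xi,\dots,\xi). \]
The class $g_i(\xi,\dots,\xi)$ has the odd degree $i(|\xi|-1)+1$, and products of odd classes in $H^*(C)$ are zero. So the sum vanishes. The first term is non-zero by \eqref{cyclic}, a contradiction.

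Ad (b): Since $d=s=r$, this follows from (a) and Theorem~\ref{main}.

Ad (c): The first claim is the case $n=3$ of (b). If $r=2$, then Theorem~\ref{upper}(ii) provides the required module.

Let $q=3$. The Massey product $\langle\xi,\xi,\xi\rangle$ in $\Lambda$ is a coset of $\xi\Lambda^{2|\xi|-1}$, and it contains the corresponding Massey product in $R$. On restriction to $\hat H^*(C)$, the indeterminacy maps to zero and the coset maps to the non-zero element $\pm m_3(\xi|_C,\xi|_C,\xi|_C)$. So $\langle\xi,\xi,\xi\rangle$ does not meet $\xi\Lambda$.

We conclude as in \cite[\S\,2.5]{La08}. Suppose that $X=\Lambda/\xi\Lambda$ is a direct summand of $\hat H^*(G,M)$, with generator $e$. Then $e\xi=0$, and the juggling formula gives $e\langle\xi,\xi,\xi\rangle\subset\hat H^*(G,M)\,\xi$. Projecting to $X$, where $X\xi=0$, we get $\langle\xi,\xi,\xi\rangle\subset\xi\Lambda$, a contradiction.\qed

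\medskip
For example, let $p=2$ and $G=SL_2(2^r)$ with $r\ge3$. Then $\hat A_G$ is $A_r$-formal but not $A_{r+1}$-formal. Finally, we record how rarely all higher multiplications can be removed.

\begin{corollary}
If $\hat A_G$ is $A_n$-formal for all $n$, in particular if it is formal, then $p=2$ and the Sylow $2$-subgroups of $G$ have order $2$ or are generalised quaternion.
\end{corollary}
\begin{proof}
Theorem~\ref{main}(a) gives $r=1$, so the Sylow subgroups are cyclic or generalised quaternion. Theorem~\ref{abelian} excludes cyclic groups of order greater than $2$.
\end{proof}

Both types occur. For the second, take $G=SL_2(3)$: here $A_G$ is formal by a theorem of Benson \cite{Be}, and Theorem~\ref{main}(b) applies.

\end{document}
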